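\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Hybrid Coding for Noncausal State Communication:\\ Suboptimal in General, Optimal for Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A state-dependent memoryless channel is studied in which the encoder knows the whole state sequence in advance, and the destination must decode a message and estimate the state. The best known scheme is hybrid coding, in which the destination decodes a Gelfand--Pinsker codeword and combines it with the channel output. Its optimality has been an open question, which is answered here in the negative. Finite channels with a zero-one distortion measure are constructed on which zero distortion is achievable, while the distortion of hybrid coding is arbitrarily close to one half. No multi-letter extension of fixed length is optimal in general either. Hybrid coding is then proved optimal for every linear Gaussian vector channel with nonsingular noise, when any linear function of the state and the input is to be estimated in mean square. This gives, in closed form, the complete tradeoffs for state amplification from noisy observations and for information embedding with estimation of the modified host.
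\end{abstract}

\begin{IEEEkeywords}
Capacity--distortion tradeoff, channels with state, empirical coordination, hybrid coding, state amplification.
\end{IEEEkeywords}

\section{Introduction}

We study a point-to-point channel governed by an independent and identically distributed (i.i.d.) state sequence that is revealed to the encoder before transmission. The destination wants both a message and an estimate of the state. We refer to this as \emph{noncausal state communication}.

The model describes several practical situations. A digital signal may be laid over an analog broadcast, which then acts as known interference and is also of interest to the listener. In watermarking, the state is a host signal, and the receiver wants the marked host as well as the embedded data. In decentralized control, one controller acts on a plant partly to help another controller estimate it.

The standard strategy is \emph{hybrid coding} \cite{SutivongThesis,Sutivong,CuffSchieler,Minero}. The encoder selects a Gelfand--Pinsker codeword $U^n$ \cite{GP} and sends a symbolwise function of this codeword and the state $S^n$. The destination decodes $U^n$ and forms a symbolwise estimate from $U^n$ and its output $Y^n$. The rate is $I(U;Y)-I(U;S)$. Uncoded transmission, dirty paper coding \cite{Costa} and Wyner--Ziv description of the state are all special cases. Choudhuri, Kim and Mitra \cite{CKM} solved the problem for causal state knowledge and left the noncausal case open, with this scheme as the expected answer. The same question has been open in empirical coordination \cite{CuffSchieler,LeTreust}.

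The auxiliary variables in our upper bound follow the work of Estella Aguerri and G\"und\"uz \cite{EG} on relay channels with a state known only at the destination. They showed that such a state is wasted when a signal has to be decoded, so that part of the signal should be passed on undecoded. Their converse, related to that of Kang and Ulukus \cite{KU}, has one auxiliary variable for each part. The first joins the past of one sequence to the future of another, and the second consists of the future outputs at the destination. The resulting bound is then reshaped into an achievable rate.

For state communication, the same pair of auxiliaries gives the hybrid coding rate plus one excess term, which measures information carried by an input that is never decoded. We show that a state known only at the destination can make such an input strictly useful. For Gaussian channels, on the other hand, the excess term can always be absorbed into the decoded codeword. Our contributions are the following.
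\begin{itemize}
\item We construct finite channels on which zero distortion is achievable at an arbitrarily large rate, while the hybrid coding estimate is wrong almost half of the time even at rate zero.
\item For every $k$, we show that the $k$-letter extension of hybrid coding is also suboptimal on some finite channel.
\item We determine the rate--distortion region of linear Gaussian vector channels with a linear estimation target. It is given by a convex program and is achieved by hybrid coding. For scalar channels we obtain a closed form.
\end{itemize}

Exact results for noncausal state communication have so far required special structure. Sutivong, Chiang, Cover and Kim \cite{Sutivong} solved the scalar Gaussian channel in which the target is the state seen by the encoder. For general channels, the problem is solved when distortion is replaced by list size \cite{KSC}, and when the encoder must be able to reproduce the estimate \cite{Steinberg}; see \cite{Ramachandran} for a recent fading version. Le Treust \cite{LeTreust} solved several other cases, including perfect channels and causal decoding. Bross and Lapidoth \cite{BrossLapidoth} studied the problem with feedback, and gave bounds for noncausal state knowledge. We are not aware of an earlier channel on which hybrid coding was shown to be suboptimal.

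Two scalar Gaussian variants have also remained open. When the encoder sees the state through noise, Tian, Bandemer and Shamai \cite{TBS} gave inner and outer bounds and showed that they meet in part of the parameter range. When the target is the state plus the input, Grover, Wagner and Sahai \cite{GWS} found the capacity at zero distortion, and determined the weighted sum of power and distortion within a factor of $16$. The zero-rate case of the latter problem is the asymptotic vector Witsenhausen problem. For that case Choudhuri and Mitra \cite{CM} reported the optimality of linear plus dirty paper coding, and theirs is the closest predecessor of our Gaussian result.

Section~\ref{sec:model} states the model and the two theorems, which are proved in Sections~\ref{sec:neg} and~\ref{sec:gauss}. Section~\ref{sec:scalar} treats the scalar Gaussian examples. Section~\ref{sec:comp} compares hybrid coding with the upper bound, and Section~\ref{sec:concl} closes the paper.

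We write $X_i^j=(X_i,\dots,X_j)$ and $X^j=X_1^j$. Row $g$ and column $j$ of a matrix $A$ are $A_{g\cdot}$ and $A_{\cdot j}$. The semidefinite order is $\preceq$, and $[x]_+=\max\{x,0\}$. Logarithms are binary unless stated otherwise.

\section{System Model and Main Results}\label{sec:model}

A finite channel with state consists of a pmf $p(s)$, a memoryless channel $p(y|x,s)$ and a distortion measure $d(s,\hat s)$, all on finite alphabets. The state sequence $S^n$ is i.i.d.\ and independent of a message $W$, which is uniform on $\lceil 2^{nR}\rceil$ values. A code consists of an encoder $(W,S^n)\mapsto X^n$ and a decoder $Y^n\mapsto(\hat W,\hat S^n)$. A pair $(R,D)$ with $R\ge0$ is \emph{achievable} if some sequence of codes satisfies
\[
\nu_n\triangleq\Pr\{\hat W\ne W\}\to0,\qquad
\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\E\,d(S_i,\hat S_i)\le D .
\]
The closure of the set of achievable pairs is denoted by $\mathcal C$.

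A \emph{hybrid scheme} consists of a conditional pmf $p(u|s)$ on a finite alphabet of any size, and two functions $x(u,s)$ and $\hat s(u,y)$. Let $\mathcal H$ be the closure of the set of pairs such that, for some hybrid scheme,
\begin{equation}\label{eq:hybrid}
0\le R\le I(U;Y)-I(U;S),\qquad D\ge \E\,d\big(S,\hat s(U,Y)\big).
\end{equation}
Randomizing the two functions does not enlarge $\mathcal H$. Indeed, appending the independent randomness to $U$ preserves $I(U;S)$ and does not decrease $I(U;Y)$. We write $\mathcal H_k$ for the region obtained by applying (\ref{eq:hybrid}) to blocks of $k$ channel uses, with rate and distortion measured per use.

Our first result is that hybrid coding does not achieve $\mathcal C$.

\begin{theorem}\label{th:neg}
\textnormal{(a)} For every $\epsilon>0$ and $R_0\ge0$, there is a finite channel with a $\{0,1\}$-valued distortion measure such that $(R_0,0)\in\mathcal C$, while every $(R,D)\in\mathcal H$ has $D\ge\frac12-\epsilon$.

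\textnormal{(b)} For every $k\ge1$, there is a finite channel such that $(0,0)\in\mathcal C$ and $(0,0)\notin\mathcal H_k$.
\end{theorem}
\begin{proof}
The proof occupies Section~\ref{sec:neg}.
\end{proof}

In the \emph{linear Gaussian model}, the state, input and output are real vectors of arbitrary finite dimensions, and
\begin{equation}\label{eq:gmodel}
Y=\Gamma\xi+N,\qquad T=L\xi,\qquad
\xi\triangleq\begin{bmatrix}S\\X\end{bmatrix},\qquad \Gamma=[\,\Gamma_S\ \ \Gamma_X\,].
\end{equation}
Here $S\sim\mathcal N(0,K_S)$ with $K_S$ nonsingular, and the noise $N\sim\mathcal N(0,I)$ is i.i.d.\ and independent of $(W,S^n)$. Any nonsingular noise covariance reduces to this case by whitening. The input obeys $\frac1n\sum_i\E\|X_i\|^2\le P$. The destination estimates the target $T$, with distortion $\frac1n\sum_i\E\|T_i-\hat T_i\|^2$. We assume $P>0$ and $\Gamma_X\ne0$.

For a positive semidefinite matrix $K$ of the size of $\xi\xi^\top$, let
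\[
\Lambda(K)\triangleq K-K\Gamma^\top(I+\Gamma K\Gamma^\top)^{-1}\Gamma K .
\]
This is the error matrix of the best linear estimate of $\xi$ from $Y$ when $\E\,\xi\xi^\top=K$. Let $\mathcal K$ be the set of pairs $(K,\Sigma)$ such that $K\succeq0$ has state block $K_S$, the input block of $K$ has trace at most $P$, and $0\preceq\Sigma\preceq\Lambda(K)$. With $\Sigma_S$ denoting the state block of $\Sigma$, put
\[
\rho(K,\Sigma)\triangleq\frac12\log\frac{\det(I+\Gamma K\Gamma^\top)\,\det\Sigma_S}{\det K_S}.
\]

\begin{theorem}\label{th:gauss}
For the linear Gaussian model, $\mathcal C$ is the set of pairs $(R,D)$ such that
\begin{equation}\label{eq:gregion}
0\le R\le\rho(K,\Sigma),\qquad D\ge\tr(L\Sigma L^\top)
\end{equation}
for some $(K,\Sigma)\in\mathcal K$. The region is achieved by hybrid coding with jointly Gaussian variables.
\end{theorem}
\begin{proof}
Section~\ref{sec:gach} gives the coding scheme, and Section~\ref{sec:gconv} the matching bound.
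\end{proof}

Theorem~\ref{th:neg} settles whether (\ref{eq:hybrid}) is tight. It does not provide another formula for $\mathcal C$ on general finite channels, and we do not claim one.

\subsection{Comparison with previous state communication models}

Single-letter solutions are known if the encoder is causal \cite{CKM}, if the estimator is causal \cite{LeTreust}, or if the encoder must know the estimate \cite{Steinberg}. The code behind Theorem~\ref{th:neg} violates all three restrictions. Its inputs depend on future states, its estimates depend on future outputs, and the encoder cannot predict those estimates.

In empirical coordination over a channel without state, the aim is to produce a prescribed joint type of source, input, output and reconstruction. The inner bound of \cite{CuffSchieler} is again hybrid coding, under the condition $I(U;S)\le I(U;Y)$. Theorem~\ref{th:neg} shows that this bound is not tight either. To see this, regard the channel of Section~\ref{sec:channel} as a channel without state whose input is $(X,S')$, and let the encoder set $S'=S$. The joint type produced by the code of Lemma~\ref{lem:pair} converges to a pmf with $S'=S$ and zero distortion. By (\ref{eq:key}) below, for large $m$ and $q$ no such pmf satisfies the hybrid coding condition.

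\section{Proof of Theorem \ref{th:neg}}\label{sec:neg}

We first define a family of channels and give a code with vanishing distortion. We then bound the performance of every hybrid scheme.

\subsection{The channel}\label{sec:channel}

Fix a finite field $\F$ and an integer $m\ge2$, and let $\ell=m^2$ and $\kappa=m^3$. The state contains a \emph{mode} $\Theta$, uniform on $\{1,2\}$. In mode 1 the state is $(1,A)$, and in mode 2 it is $(2,B,C)$, where
\[
A\in\F^{m\times\ell},\qquad B\in\F^{(m-1)\times\ell},\qquad C\in\F^{\kappa\times\ell}
\]
are independent and uniform. The input is a matrix $X\in\F^{m\times\ell}$, and $\bar X$ denotes its first $m-1$ rows.

All the randomness of the channel lies in a second state $Z=(M_1,\dots,M_\ell,G,J)$ which, as in \cite{EG}, only the destination observes. Its components are independent and uniform, with $M_j\in\F^{(m-1)\times m}$, $G\in\{1,\dots,m\}$ and $J\in\{1,\dots,\ell\}$. It is drawn afresh at each use, independently of the encoder's state and input. The output is $Y=(\Theta,Z,Y')$, where
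\begin{equation}\label{eq:channel}
Y'=\begin{cases}
\big(M_jA_{\cdot j}+\bar X_{\cdot j}\big)_{j=1}^{\ell}&\text{in mode 1},\\[2pt]
\big(X_{G\cdot},\,X_{\cdot J},\,C_{\cdot J}\big)&\text{in mode 2}.
\end{cases}
\end{equation}

The destination must report one piece of the state, of its own choice. In mode 1 the distortion is zero if $\hat s=(g,A_{g\cdot})$ for some row index $g$. In mode 2 it is zero if $\hat s=(j,B_{\cdot j},C_{\cdot j})$ for some column index $j$. In all other cases it is one.

\subsection{Achievability}

Sending $\bar X=B$ in mode 2 gives distortion at most $1/2$ without coding. Exchanging states between two channel uses does much better.

\begin{lemma}\label{lem:pair}
For every $n$, the channel (\ref{eq:channel}) has a code of rate zero and distortion at most $1/\sqrt n$.
\end{lemma}
\begin{proof}
Both terminals know the mode sequence. For each $r$, they pair the $r$th use in mode 1 with the $r$th use in mode 2, if both exist. Let $A$ and $(B,C)$ be the states of a pair. The encoder sends $\bar X=B$ at the mode-1 use and $X=A$ at the mode-2 use.

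The mode-2 output reveals $A_{G\cdot}$, which is a correct answer for the mode-1 use. It also reveals $A_{\cdot J}$ and $C_{\cdot J}$. Subtracting $M_JA_{\cdot J}$ from the $J$th component of the mode-1 output gives $B_{\cdot J}$, so the mode-2 use is answered correctly as well. The number of unpaired uses is the absolute value of a sum of $n$ independent signs, whose mean is at most $\sqrt n$.
\end{proof}

\subsection{Converse for hybrid coding}

Fix a hybrid scheme. Let $D_\theta$ be its distortion in mode $\theta$, so that $\E\,d=(D_1+D_2)/2$, and let
\[
\Delta_\theta\triangleq\frac{I(U;Y|\Theta=\theta)-I(U;S|\Theta=\theta)}{\log q},\qquad \gamma\triangleq\frac1{\log q}.
\]

In mode 1 the encoder does not know the gains $M_j$, which defeats dirty paper coding; this effect is familiar from fading channels \cite{GroverSahai}. As a result, delivering a row of $A$ costs about $\ell$ field symbols of rate.

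\begin{lemma}\label{lem:mode1}
Every hybrid scheme satisfies $\Delta_1\le\ell(D_1-1)+2\gamma\ell$.
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:mode1}.
\end{proof}

This rate would have to come from the row $X_{G\cdot}$ received in mode 2. However, the columns of $C$ are too long to be conveyed, so the destination must answer with column $J$. Since the encoder does not know $J$, the pair $(U,X)$ must then determine essentially all of $B$. Decoding $X$ would therefore mean decoding $B$, which costs more than it gains.

\begin{lemma}\label{lem:mode2}
Every hybrid scheme satisfies $\Delta_2\le\ell D_2+4m+\gamma\ell$.
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:mode2}.
\end{proof}

The mode is a function of $S$ and also of $Y$. Hence $I(U;\Theta)$ cancels, and $I(U;Y)-I(U;S)=\frac12(\Delta_1+\Delta_2)\log q$. The two lemmas give, for every hybrid scheme,
\begin{equation}\label{eq:key}
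I(U;Y)-I(U;S)\le c\,(\E\,d-d_0),\qquad
c\triangleq\ell\log q,\qquad d_0\triangleq\frac12-\frac2m-\frac3{2\log q}.
\end{equation}
Every pair in $\mathcal H$ thus has $D\ge d_0$, whereas $(0,0)\in\mathcal C$ by Lemma~\ref{lem:pair}. For example, $m=8$ and $q=256$ give $d_0=1/16$. The code of Lemma~\ref{lem:pair} escapes (\ref{eq:key}) because it uses the row $X_{G\cdot}$ without ever decoding $X$.

\subsection{Positive rates and multi-letter extensions}

To prove part (a), add a noiseless link with input $X_0\in\F^m$, so that the output becomes $(Y,X_0)$. Sending the message over this link shows that $(m\log q,0)\in\mathcal C$. Given a hybrid scheme for the new channel, the variable $U'=(U,X_0)$ defines a hybrid scheme for the original channel with the same distortion. Moreover,
\[
I(U;Y,X_0)\le I(U';Y)+m\log q,\qquad I(U;S)\ge I(U';S)-m\log q .
\]
By (\ref{eq:key}), a nonnegative rate requires $\E\,d\ge d_0-2/m$. Taking $m$ and $q$ large proves part (a).

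For part (b), fix $m$ and $q$ with $d_0>0$. Let each use be \emph{active} with probability $\eta$, in which case it behaves as in Section~\ref{sec:channel}. Otherwise the state and the output are a special idle symbol, and the distortion is zero. Applying Lemma~\ref{lem:pair} to the active uses gives $(0,0)\in\mathcal C$.

Consider a $k$-letter hybrid scheme with nonnegative rate and distortion $D$ per use. The set $\mathcal A$ of active uses is a function of $S^k$ and also of $Y^k$. Hence $I(U;Y^k)-I(U;S^k)$ is the average of the same difference conditioned on $\mathcal A$. If $\mathcal A$ is empty, the conditional difference is zero. If $|\mathcal A|=1$, the conditional distribution is that of a single-letter hybrid scheme, and (\ref{eq:key}) applies. The remaining event has probability at most $k^2\eta^2$, and on it the difference is at most $k\log|\mathcal Y|$. Therefore
\[
0\le ckD-c\,d_0\,k\eta(1-\eta)^{k-1}+k^3\eta^2\log|\mathcal Y| .
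\]
For small $\eta>0$, this bounds $D$ below by a positive number that does not depend on the scheme. Part (b) follows.

\section{Proof of Theorem \ref{th:gauss}}\label{sec:gauss}

\subsection{Achievability}\label{sec:gach}

We use the Gaussian form of the hybrid coding bound. The result is standard (cf.\ \cite{SutivongThesis,Minero,GP}), and a proof is included to cover the unbounded cost and distortion.

\begin{lemma}\label{lem:hyb}
Let $(U,S,X)$ be zero-mean, jointly Gaussian and independent of $N$, with $S\sim\mathcal N(0,K_S)$. Suppose that $X$ is a linear function of $(U,S)$, that $\E\|X\|^2<P$, and that $I(U;S)<\infty$. If $0\le R<I(U;Y)-I(U;S)$, then $\big(R,\tr\Cov(T|U,Y)\big)$ is achievable.
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:hyb}.
\end{proof}

The next lemma turns any point of $\mathcal K$ with finite $\rho$ into a hybrid scheme. It moves into the codeword all the uncertainty about $X$ that remains once $S$ is known, without revealing more about $S$. This is a matrix form of Costa's construction \cite{Costa}, and it plays the role of the reshaping step in \cite{EG}.

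\begin{lemma}\label{lem:shape}
Let $(K,\Sigma)\in\mathcal K$ with $\Sigma_S$ nonsingular. There is a zero-mean jointly Gaussian pair $(U,\xi)$, independent of $N$, such that $\Cov(\xi)=K$, the input $X$ is a linear function of $(U,S)$, $I(U;S)<\infty$, and
\[
I(U;Y)-I(U;S)=\rho(K,\Sigma),\qquad \Cov(\xi|U,Y)\preceq\Sigma .
\]
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:shape}.
\end{proof}

It remains to meet the strict inequalities of Lemma~\ref{lem:hyb}. The matrix $\Lambda(K)$ is the minimum over $\Phi$, in the semidefinite order, of $(I-\Phi\Gamma)K(I-\Phi\Gamma)^\top+\Phi\Phi^\top$. It is therefore concave in $K$, and $\mathcal K$ is convex. The function $\rho$ is also concave.

Let $K_1$ correspond to a white Gaussian input of power $P/2$ that is independent of $S$, and let $\Sigma_1=\Lambda(K_1)$. Then $\rho(K_1,\Sigma_1)=I(X;Y|S)>0$. Suppose that $(R,D)$ and $(K,\Sigma)$ satisfy (\ref{eq:gregion}). For $0<\mu<1$, the point $(1-\mu)(K,\Sigma)+\mu(K_1,\Sigma_1)$ has power below $P$ and $\rho>(1-\mu)R$. Applying Lemmas~\ref{lem:shape} and~\ref{lem:hyb} to this point and letting $\mu\to0$ gives $(R,D)\in\mathcal C$.

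\subsection{Converse}\label{sec:gconv}

The converse has two steps: a single-letter bound with two auxiliaries, and its evaluation through second moments. Given a code, let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Put $(S,X,Y)=(S_\tau,X_\tau,Y_\tau)$ and, following the pattern of \cite{EG},
\begin{equation}\label{eq:aux}
U\triangleq(W,Y^{\tau-1},S_{\tau+1}^n,\tau),\qquad V\triangleq Y_{\tau+1}^n .
\end{equation}
Then $(U,V)-(X,S)-Y$ is a Markov chain, and the estimate at time $\tau$ is a function of $(U,V,Y)$. Similar identifications are used for general relay channels in \cite{EGN}.

\begin{lemma}\label{lem:outer}
Let $R_n\triangleq(1-\nu_n)R-1/n$. For finite channels and for the linear Gaussian model,
\begin{equation}\label{eq:outer1}
R_n\le I(X,S;Y)-I(S;U,V,Y).
\end{equation}
For finite channels we also have
\begin{equation}\label{eq:outer2}
R_n\le I(U;Y)-I(U;S).
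\end{equation}
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:outer}.
\end{proof}

Neither inequality is new by itself. The first rests on the division of information between message and state in \cite{Sutivong} (see also \cite{CM,BrossLapidoth}), and the second is the converse of \cite{GP}. What makes (\ref{eq:outer1}) tight here is that we keep the whole error matrix of state and input. Define
\[
K\triangleq\E\,\xi\xi^\top,\qquad \Sigma\triangleq\E\Cov(\xi|U,V,Y).
\]
The conditional mean given $(U,V,Y)$ is at least as good as any linear function of $Y$. Hence $\Sigma\preceq\Lambda(K)$ and $(K,\Sigma)\in\mathcal K$. The distortion of the code is at least $\tr(L\Sigma L^\top)$. The maximum entropy property of the Gaussian distribution gives
\[
I(X,S;Y)\le\tfrac12\log\det(I+\Gamma K\Gamma^\top),\qquad
I(S;U,V,Y)\ge\tfrac12\log\frac{\det K_S}{\det\Sigma_S}.
\]
By (\ref{eq:outer1}), $R_n\le\rho(K,\Sigma)$.

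The set $\mathcal K$ is compact and $2^{2\rho}$ is continuous on it. Passing to a convergent subsequence shows that every achievable pair satisfies (\ref{eq:gregion}), and that the set defined by (\ref{eq:gregion}) is closed. This proves Theorem~\ref{th:gauss}.

\section{The Scalar Gaussian Channel: Closed-Form Tradeoffs}\label{sec:scalar}

Let $Y=X+S+N$ with $S\sim\mathcal N(0,\sigma^2)$ and $N\sim\mathcal N(0,1)$, and let $T=\alpha S+\beta X$. In this case the optimization over $\Sigma$ can be done explicitly.

\begin{lemma}\label{lem:scalar}
For $0\le R\le\frac12\log(1+P)$, the minimum distortion is
\begin{equation}\label{eq:scalar}
D_{\alpha,\beta}(R)=\min_{b,p}\ \frac1{(1+p)^2}
\left[\big|(\alpha-\beta)(1+p)+\beta b\big|\sqrt{\frac{\sigma^2\,2^{2R}}{b^2\sigma^2+p+1}}
-|\beta|\sqrt{p\,(1+p-2^{2R})}\right]_+^2 ,
\end{equation}
where the minimum is over real $b$ and $p\ge2^{2R}-1$ with $(b-1)^2\sigma^2+p\le P$.
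\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:scalar}.
\end{proof}

For $(\alpha,\beta)=(1,0)$, this is the tradeoff found in \cite{Sutivong}.

\subsection{Information embedding with estimation of the modified host}

In the problem of \cite{GWS} the target is $X+S$. Its complete solution is therefore
\[
D_{1,1}(R)=\min_{b,p}\ \frac1{(1+p)^2}
\left[\sqrt{\frac{b^2\sigma^2\,2^{2R}}{b^2\sigma^2+p+1}}-\sqrt{p\,(1+p-2^{2R})}\right]_+^2 .
\]
The cases $D=0$ and $R=0$ are those treated in \cite{GWS} and \cite{CM}, respectively. For the rest of the curve, this formula replaces the constant-factor approximation of \cite{GWS}.

\subsection{State amplification from noisy observations}

In the problem of \cite{TBS}, the output is $Y=X+S_0+N_0$ and the target is $S_0$. The encoder sees $S_0$ only through independent Gaussian noise. Let $S$ be the conditional mean of $S_0$ given that observation. Then $S$ is equivalent to the observation, and $N\triangleq S_0-S+N_0$ is independent of it.

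Scale the signals so that $N$ has unit variance. Let $\sigma^2$ be the variance of $S$, and $\lambda$ that of $S_0-S$. We can write $S_0-S=\lambda N+N'$, where $N'$ has variance $\lambda(1-\lambda)$ and is independent of $(S,N)$. Thus
\[
S_0=\lambda Y+(1-\lambda)S-\lambda X+N' .
\]
The first term is known at the destination, and the last is independent of $(W,S^n,X^n,Y^n)$. For all rates and parameters, the minimum distortion is therefore
\[
\lambda(1-\lambda)+D_{1-\lambda,\,-\lambda}(R).
\]

\section{Comparison with the Upper Bound}\label{sec:comp}

We return to finite channels to locate the reason for the failure of hybrid coding. By the chain rule, the right side of (\ref{eq:outer1}) equals
\begin{equation}\label{eq:excess}
I(U,V;Y)-I(U,V;S)+I(X;Y|U,V,S).
\end{equation}
The first two terms are the rate of a hybrid scheme with auxiliary $(U,V)$. The third is the excess term mentioned in the introduction. In each of the following cases it can be removed, so that every achievable pair with $R>0$ lies in $\mathcal H$ (compare \cite{LeTreust}).
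\begin{itemize}
\item[] \textit{Case 1)} $Y$ is a function of $(X,S)$. The auxiliary $(U,V,Y)$ then has hybrid rate $H(Y)-I(S;U,V,Y)$, which equals (\ref{eq:excess}).
\item[] \textit{Case 2)} $X$ is a function of $Y$. The auxiliary $(U,V,X)$ then has hybrid rate $I(X,S;Y)-I(S;U,V,X,Y)$, which again equals (\ref{eq:excess}).
\item[] \textit{Case 3)} The estimate $\hat S_i$ is restricted to depend on $Y^i$ only. Then $V$ is not needed, and (\ref{eq:outer2}) is a hybrid rate.
\end{itemize}

The channel (\ref{eq:channel}) would fall under Case 1 if $Z^n$ were also revealed to the encoder. The gap in Theorem~\ref{th:neg} is thus caused entirely by the state known only at the destination.

\section{Conclusion}\label{sec:concl}

We have shown that hybrid coding is not optimal for noncausal state communication, and that no extension of it to blocks of a fixed length is optimal on all channels. When part of the channel state is known only at the destination, an input can help to estimate states at other times without being decoded. This cannot help on linear Gaussian channels with quadratic distortion, for which we have determined the complete rate--distortion region. A characterization for general finite channels remains open, and it will have to account for codes such as that of Lemma~\ref{lem:pair}.

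\appendices

\section{Proof of Lemma \ref{lem:mode1}}\label{app:mode1}

All quantities are conditioned on $\Theta=1$. Entropies are to base $q$, so that one bit equals $\gamma$.

The variable $Y'$ has $(m-1)\ell$ symbols and is a function of $(U,A,Z)$, and $Z$ is independent of $(U,A)$. Hence
\begin{align}
\Delta_1&=I(U;Y'|Z)-I(U;A)\nonumber\\
&\le(m-1)\ell-H(Y'|U,Z)-m\ell+H(A|U,Z)\nonumber\\
&=-\ell+H(A|U,Y).\label{eq:a1}
\end{align}
We may assume that the answer always consists of a row index $\hat G$ and a row, since any other answer is wrong. The index $\hat G$ is a function of $(U,Y)$, and Fano's inequality gives
\begin{equation}\label{eq:a2}
H(A_{\hat G\cdot}|U,Y)\le\gamma+\ell D_1 .
\end{equation}

Call a matrix $a\in\F^{m\times\ell}$ a \emph{candidate} if $a_{g\cdot}=A_{g\cdot}$ for some $g$, and if the state $(1,a)$ with input $x(U,(1,a))$ produces the same $Y'$ under the same $Z$. Let $N_c$ be the number of candidates. The matrices consistent with $(U,Y,A_{\hat G\cdot})$ are all candidates, so
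\begin{equation}\label{eq:a3}
H(A|U,Y,A_{\hat G\cdot})\le\E\log_qN_c\le\log_q\E N_c .
\end{equation}

To bound $\E N_c$, condition on $(U,A)$, and fix a row index $g$ and a set $\mathcal J$ of columns. At most $q^{(m-1)|\mathcal J|}$ matrices $a$ agree with $A$ in row $g$ and differ from it in exactly the columns of $\mathcal J$. For each of them, the vectors $M_j(a_{\cdot j}-A_{\cdot j})$, $j\in\mathcal J$, are independent and uniform on $\F^{m-1}$. The two inputs do not depend on $Z$, so the two outputs agree with probability at most $q^{-(m-1)|\mathcal J|}$. Summing over $g$ and $\mathcal J$ gives $\E N_c\le m2^\ell$.

Combining (\ref{eq:a1})--(\ref{eq:a3}),
\[
\Delta_1\le\ell(D_1-1)+\gamma(1+\log_2m+\ell)\le\ell(D_1-1)+2\gamma\ell .
\]

\section{Proof of Lemma \ref{lem:mode2}}\label{app:mode2}

All quantities are conditioned on $\Theta=2$, and entropies are again to base $q$. Recall that $Z$ is independent of $(U,B,C,X)$. Put $I_C=I(U;C)$ and $I_B=I(U;B|C)$, so that $I(U;S)=I_C+I_B$. Let $\mathcal E$ be the event that the answer is correct and names a column other than $J$, and let $\pi=\Pr\{\mathcal E\}$.

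We first bound $\pi$. Since $Y'$ has $\ell+m+\kappa$ symbols,
\[
H(C|U,Y)\ge H(C|U,Z)-(\ell+m+\kappa)=(\ell-1)\kappa-I_C-\ell-m .
\]
On the other hand, $(U,Y)$ always determines one column of $C$, and on $\mathcal E$ it determines two. Conditioning on the indicator of $\mathcal E$ gives
\[
H(C|U,Y)\le\gamma+(\ell-1)\kappa-\pi\kappa .
\]
Comparing the two bounds and using $\kappa=m\ell$ and $\ell=m^2$,
\begin{equation}\label{eq:b1}
\ell\pi\le\frac{I_C}m+m+1+\frac\gamma m .
\end{equation}

Next we bound the entropy of the input from below. With probability $1-D_2-\pi$ the answer is correct and names column $J$. Therefore
\begin{align*}
H(B|U,C,X)&\le\sum_{j=1}^\ell H(B_{\cdot j}|U,C,X)
\stackrel{(a)}{=}\ell\,H(B_{\cdot J}|U,C,X,Z)\\
&\stackrel{(b)}{\le}\ell\,H(B_{\cdot J}|U,Y)
\stackrel{(c)}{\le}\ell\big(\gamma+(m-1)(D_2+\pi)\big),
\end{align*}
where $(a)$ uses the independence of $Z$, $(b)$ holds because $Y$ is a function of $(C,X,Z)$, and $(c)$ is Fano's inequality. Since $H(B|U,C)=(m-1)\ell-I_B$, we obtain
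\begin{equation}\label{eq:b2}
H(X|U,C)\ge I(X;B|U,C)\ge(m-1)\ell\,(1-D_2-\pi)-I_B-\gamma\ell .
\end{equation}

Finally,
\begin{align*}
I(U;Y)&=I(U;C_{\cdot J}|Z)+I(U;X_{G\cdot},X_{\cdot J}|C_{\cdot J},Z)\\
&\stackrel{(d)}{\le}\frac{I_C}\ell+\ell+m-H(X_{G\cdot}|U,C,Z)\\
&\stackrel{(e)}{\le}\frac{I_C}\ell+\ell+m-\frac1mH(X|U,C)\\
&\stackrel{(f)}{\le}\frac{I_C}\ell+\frac{I_B}m+2m+\gamma m+\ell(D_2+\pi).
\end{align*}
In $(d)$ we use $\sum_jI(U;C_{\cdot j})\le I_C$, which holds because the columns of $C$ are independent, and we bound the entropy of a row and a column by $\ell+m$. Step $(e)$ is subadditivity of entropy over the $m$ rows, and $(f)$ follows from (\ref{eq:b2}) and $\ell=m^2$.

Subtracting $I_C+I_B$ and inserting (\ref{eq:b1}),
\[
\Delta_2\le\ell D_2+3m+1+\gamma\Big(m+\frac1m\Big)
-\Big(1-\frac1\ell-\frac1m\Big)I_C-\Big(1-\frac1m\Big)I_B .
\]
For $m\ge2$ the last two terms are nonpositive, $3m+1\le4m$, and $m+1/m\le\ell$. The lemma follows.

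\section{Proof of Lemma \ref{lem:hyb}}\label{app:hyb}

Let $\hat t(u,y)=\E[T|U=u,Y=y]$ and $D=\tr\Cov(T|U,Y)$, and fix $c_0>\E\|\hat t(U,Y)\|^2$. Choose $\delta>0$ with $R+I(U;S)+4\delta<I(U;Y)$. Both mutual informations are finite, and we write $\imath$ for the corresponding information densities.

Call $(u^n,s^n,y^n)$ \emph{good} if, with $x_i=x(u_i,s_i)$ and the corresponding targets $t_i$,
\begin{gather*}
\sum_i\|x_i\|^2\le nP,\qquad \sum_i\|t_i-\hat t(u_i,y_i)\|^2\le n(D+\delta),\\
\sum_i\|\hat t(u_i,y_i)\|^2\le nc_0,\qquad \imath(u^n;y^n)\ge n(I(U;Y)-\delta).
\end{gather*}
Under the i.i.d.\ joint law, the probability $\epsilon_n$ of not being good tends to zero. Let $\mathcal B(s^n)$ be the set of $u^n$ such that
\[
\imath(u^n;s^n)\le n(I(U;S)+\delta),\qquad \Pr\{\text{not good}\,|\,u^n,s^n\}\le\sqrt{\epsilon_n}.
\]
By Markov's inequality and the law of large numbers, $\Pr\{U^n\in\mathcal B(S^n)\}\to1$. A change of measure gives
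\begin{equation}\label{eq:c1}
a(s^n)\triangleq P_U^n(\mathcal B(s^n))\ge2^{-n(I(U;S)+\delta)}\Pr\{U^n\in\mathcal B(s^n)\,|\,S^n=s^n\}.
\end{equation}

For each message, draw a list of $\lceil2^{n(I(U;S)+2\delta)}\rceil$ independent codewords from $P_U^n$. The encoder selects the first codeword of its list that lies in $\mathcal B(S^n)$ and sends $x(u_i,s_i)$. If there is none, it sends zero. By (\ref{eq:c1}), the latter event has vanishing probability. The power constraint always holds once $\epsilon_n<1$.

The decoder looks for a unique codeword with $\imath(u^n;Y^n)\ge n(I(U;Y)-\delta)$. For any fixed $y^n$, a codeword drawn from $P_U^n$ passes this test with probability at most $\zeta\triangleq2^{-n(I(U;Y)-\delta)}$. Given the message, $S^n$ and the selected position, the other codewords are independent of $Y^n$. They have law $P_U^n$, except for those preceding the selected one in its list, whose density with respect to $P_U^n$ is at most $1/(1-a(S^n))$. A given position precedes the selected one with probability at most $1-a(S^n)$. Each position therefore causes a false detection with probability at most $2\zeta$, and the union bound over all positions tends to zero.

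So, with probability tending to one, the selected codeword is decoded and the triple is good. Fix a sequence of codebooks for which this holds. The decoder outputs the estimates $\hat t(u_i,y_i)$ if it has found a codeword and their energy is at most $nc_0$, and outputs zero otherwise. On the failure event, the squared error per use is at most $2c_0+2\|L\|^2(P+\frac1n\sum_i\|S_i\|^2)$. This quantity has a bounded second moment, so its contribution vanishes by the Cauchy--Schwarz inequality. As $\delta$ is arbitrarily small, $(R,D)$ is achievable.

\section{Proof of Lemma \ref{lem:shape}}\label{app:shape}

Let $\Sigma_{XS}$ be the lower left block of $\Sigma$, and define
\[
F\triangleq\begin{bmatrix}\Sigma_S\\ \Sigma_{XS}\end{bmatrix}\Sigma_S^{-1/2}.
\]
The matrix $FF^\top$ has state block $\Sigma_S$. Since the Schur complement of $\Sigma_S$ in $\Sigma$ is positive semidefinite, $FF^\top\preceq\Sigma\preceq\Lambda(K)$. Also,
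\[
\Gamma FF^\top\Gamma^\top\preceq\Gamma\Lambda(K)\Gamma^\top=I-(I+\Gamma K\Gamma^\top)^{-1}\prec I,
\]
so $\Psi\triangleq I-F^\top\Gamma^\top\Gamma F$ is positive definite.

We claim that $F\Psi^{-1}F^\top\preceq K$. Put $\Omega=I+K^{1/2}\Gamma^\top\Gamma K^{1/2}$, so that $\Lambda(K)=K^{1/2}\Omega^{-1}K^{1/2}$. Because $FF^\top\preceq\Lambda(K)$, we can write $F=K^{1/2}\Omega^{-1/2}O$ for a matrix $O$ of operator norm at most one. Let $F_0=\Omega^{-1/2}O$. Then
\[
F_0^\top F_0+F^\top\Gamma^\top\Gamma F=F_0^\top\Omega F_0=O^\top O\preceq I,
\]
that is, $F_0^\top F_0\preceq\Psi$. Hence $F_0\Psi^{-1/2}$ has norm at most one, and $F\Psi^{-1}F^\top=K^{1/2}F_0\Psi^{-1}F_0^\top K^{1/2}\preceq K$.

Now take independent vectors $U\sim\mathcal N(0,K-F\Psi^{-1}F^\top)$ and $\omega\sim\mathcal N(0,\Psi^{-1})$, and set $\xi=U+F\omega$.Then $\Cov(\xi)=K$. The top block of $F$ is the invertible matrix $\Sigma_S^{1/2}$, so $\omega$, and with it $X$, is a linear function of $(U,S)$.

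Given $U$, the output is equivalent to $\Gamma F\omega+N$. Thus
\[
\Cov(\omega|U,Y)=(\Psi+F^\top\Gamma^\top\Gamma F)^{-1}=I,\qquad \Cov(\xi|U,Y)=FF^\top\preceq\Sigma .
\]
In particular $I(S;U,Y)=\frac12\log(\det K_S/\det\Sigma_S)$, which is finite and bounds $I(U;S)$. Finally,
\[
I(U;Y)-I(U;S)=I(U,S;Y)-I(S;U,Y)=I(\xi;Y)-I(S;U,Y)=\rho(K,\Sigma).
\]

\section{Proof of Lemma \ref{lem:outer}}\label{app:outer}

Let $U_i=(W,Y^{i-1},S_{i+1}^n)$ and $V_i=Y_{i+1}^n$. Fano's inequality gives $nR_n\le I(W;Y^n)$. We have
\begin{align*}
I(W;Y^n)&=I(W,S^n;Y^n)-I(S^n;Y^n|W)\\
&\stackrel{(a)}{\le}\sum_{i=1}^nI(X_i,S_i;Y_i)-I(S^n;W,Y^n)\\
&\stackrel{(b)}{=}\sum_{i=1}^n\big[I(X_i,S_i;Y_i)-I(S_i;U_i,V_i,Y_i)\big].
\end{align*}
Step $(a)$ holds because the channel is memoryless and $W$ is independent of $S^n$. Step $(b)$ is the chain rule together with the independence of the states. In the Gaussian model all terms are finite by the power constraint. Since $S$ is independent of $\tau$ and $\tau-(X,S)-Y$ is a Markov chain, dividing by $n$ gives (\ref{eq:outer1}).

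For finite channels,
\begin{align*}
I(W;Y^n)&\le\sum_{i=1}^n\big[I(U_i;Y_i)-I(S_{i+1}^n;Y_i|W,Y^{i-1})\big]\\
&\stackrel{(c)}{=}\sum_{i=1}^n\big[I(U_i;Y_i)-I(Y^{i-1};S_i|W,S_{i+1}^n)\big]
\stackrel{(d)}{=}\sum_{i=1}^n\big[I(U_i;Y_i)-I(U_i;S_i)\big],
\end{align*}
where $(c)$ is the Csisz\'ar sum identity \cite{ElGamalKim} and $(d)$ uses the independence of $S_i$ and $(W,S_{i+1}^n)$. This gives (\ref{eq:outer2}).

\section{Proof of Lemma \ref{lem:scalar}}\label{app:scalar}

Every admissible $K$ is the covariance of $(S,X)$ with $X=(b-1)S+X'$, where $X'$ is independent of $S$, has variance $p$, and $(b-1)^2\sigma^2+p\le P$. Let $v=b^2\sigma^2+p+1$. The errors of the linear estimates of $S$, $X'$ and $T$ from $Y$ have second moments
\[
\Lambda_{SS}=\frac{\sigma^2(1+p)}v,\qquad
\Lambda_{SX'}=-\frac{b\sigma^2p}v,\qquad
\Lambda_{X'X'}=\frac{p\,(b^2\sigma^2+1)}v,
\]
and hence
\[
\Lambda_{ST}=\frac{\sigma^2\big[(\alpha-\beta)(1+p)+\beta b\big]}v,\qquad
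\Lambda_{SS}\Lambda_{TT}-\Lambda_{ST}^2=\frac{\beta^2\sigma^2p}v .
\]
The condition $\rho(K,\Sigma)\ge R$ reads $\Sigma_S\ge\theta\Lambda_{SS}$, with $\theta=2^{2R}/(1+p)$. It can be met only if $\theta\le1$.

Write $\Sigma=\Lambda(K)^{1/2}\,\Pi\,\Lambda(K)^{1/2}$ with $0\preceq\Pi\preceq I$. Let $e_1$ be the unit vector along $\Lambda(K)^{1/2}(1,0)^\top$, and complete it to an orthonormal basis $(e_1,e_2)$. Then $t\triangleq\Lambda(K)^{1/2}(\alpha,\beta)^\top=c_1e_1+c_2e_2$, where
\[
|c_1|=\frac{|\Lambda_{ST}|}{\sqrt{\Lambda_{SS}}},\qquad |c_2|=|\beta|\sqrt{\frac p{1+p}} .
\]
We must minimize $t^\top\Pi t$ subject to $z\triangleq e_1^\top\Pi e_1\ge\theta$.

From $\Pi^2\preceq\Pi$ we get $|e_1^\top\Pi e_2|\le\sqrt{z(1-z)}$. The Cauchy--Schwarz inequality then gives
\[
\sqrt{t^\top\Pi t}\ge\frac{|e_1^\top\Pi t|}{\sqrt z}
\ge|c_1|\sqrt z-|c_2|\sqrt{1-z}\ge|c_1|\sqrt\theta-|c_2|\sqrt{1-\theta}.
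\]
The positive part of this bound is attained by $\Pi=ww^\top$ with $w=\sqrt z\,e_1\pm\sqrt{1-z}\,e_2$ and a suitable sign. Take $z=\theta$ if the bound is nonnegative, and otherwise take the $z\in(\theta,1]$ for which $w$ is orthogonal to $t$. Substituting $c_1$, $c_2$ and $\theta$ gives (\ref{eq:scalar}).

\end{document}
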